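# A short proof of the composition and $L^p$ theorems for flag kernels on homogeneous groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagel, Ricci, Stein and Wainger proved that convolution operators with flag kernels on a homogeneous group form an algebra and are bounded on $L^p$ for $1<p<\infty$. We derive both statements, in full generality, from one lemma on convolutions of Schwartz functions. Apart from elementary Fourier analysis, the only results quoted are the Littlewood–Paley and Fefferman–Stein inequalities on the real line.

## 1. Introduction

### The theorem

As in [NRSW], let $G$ be $\mathbb R^N$ with real exponents $1\le d_1\le\dots\le d_N$ and a group law
$$(xy)_j=x_j+y_j+\Gamma_j(x,y).\tag{1}$$
Here $\Gamma_j$ is a polynomial in the variables $x_q,y_q$ with $q<j$. It is homogeneous of degree $d_j$, where $x_q$ and $y_q$ have degree $d_q$. Lebesgue measure is bi-invariant, and $f*g(x)=\int f(xy^{-1})g(y)\,dy$. All Fourier transforms below are Euclidean.

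A *flag* is given by a partition of $\{1,\dots,N\}$ into consecutive blocks $I_1<\dots<I_n$. Write $\bar j=k$ if $j\in I_k$. Put $\mathbf x_k=(x_j)_{j\in I_k}$ and $a\cdot\mathbf x_k=(a^{d_j}x_j)_{j\in I_k}$. Let $|x|_k$ be the number $a>0$ for which $a^{-1}\cdot \mathbf x_k$ is a Euclidean unit vector, with $|x|_k=0$ if $\mathbf x_k=0$. This homogeneous norm is smooth for $\mathbf x_k\neq0$. Set
$$\nu_k(x)=\max_{l\le k}|x|_l,\qquad \rho_k(\xi)=\max_{l\ge k}|\xi|_l .$$
For $t\in(0,\infty)^n$ and $\alpha\in\mathbb Z^N$ put
$$t^\alpha=\prod_j t_{\bar j}^{\,d_j\alpha_j},\qquad \delta_tx=(t_k\cdot\mathbf x_k)_{k},\qquad \mathbf 1=(1,\dots,1)\in\mathbb Z^N.$$

A distribution $K\in\mathcal S'$ is a *flag kernel* ([NRSW, Definition 2.3]) if it satisfies two conditions.

**(a)** $K$ is smooth for $\mathbf x_1\ne0$, and there $|\partial^\alpha K(x)|\le C_\alpha\,\nu(x)^{-\mathbf 1-\alpha}$.

**(b)** Let $L\subsetneq\{1,\dots,n\}$, and write $x=(x',x'')$ with $x'=(\mathbf x_k)_{k\in L}$. For $\psi\in C_c^\infty$ put $\psi_R(x'')=\psi((R_k\cdot\mathbf x_k)_{k\notin L})$. Then the distribution $K^\#(x')=\int K(x',x'')\psi_R(x'')\,dx''$ satisfies (a) for the blocks in $L$, uniformly for all $R_k>0$ and for $\psi$ in a bounded subset of $C_c^\infty$. For $L=\emptyset$ this means that the numbers $K^\#$ are bounded.

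Write $T_Kf=f*K$ for $f\in\mathcal S$.

**Theorem** ([NRSW, Theorems A, B and 8.3]).

1. *If $K$ is a flag kernel, then $T_K$ extends to a bounded operator on $L^p(G)$ for every $1<p<\infty$.*
2. *If $K_1,K_2$ are flag kernels, possibly for different flags, then $T_{K_2}T_{K_1}=T_K$, where $K$ is a flag kernel for the coarsest common refinement of the two flags. In particular, the operators belonging to one flag form an algebra.*

### Previous proofs

Flag kernels arose in [MRS]. Nagel, Ricci and Stein [NRS] characterized their Fourier transforms and treated groups in which distinct blocks commute. I know of two direct proofs for general homogeneous groups.

The proof in [NRSW] decomposes a kernel over all coarser flags and develops strong and weak cancellation. For composition it analyses the possible interlacings of two multi-indices. For $L^p$ bounds it uses a theory of truncated kernels, together with square functions and maximal functions on a chain of nilpotent subgroups.

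Głowacki [G2, G3] treats the flag given by the eigenspaces of the dilations. His composition argument is brief because it reduces to the composition theorem of the Melin symbolic calculus [G1]. His $L^p$ proof combines that calculus with Littlewood–Paley theory. In its arXiv form it also uses flag kernels of nonzero order, a stable semigroup, Christ's strong maximal theorem [C], and interpolation.

Related later work includes Street's general multi-parameter theory [St], weighted Hardy spaces [HLW], and tame estimates on direct products [Sk].

### What is new

The theorem is known. The contribution is its proof, which rests on two simplifications.

- **Cancellation is treated one block at a time, as membership in a two-sided ideal** (Lemma 2). One identity then gives both almost orthogonality and the cancellation of a product. No sums over coarser flags, interlacings, truncated kernels or symbolic calculus are needed.
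- **The square function is an ordered product of one-dimensional multipliers** along one-parameter subgroups (Section 4). The factors do not commute, but the reproducing formula is exact. No Calderón–Zygmund theory or reproducing formula on a nonabelian group is quoted, and no separate $L^2$ theorem is needed.

Several ideas come from [NRSW]: dyadic sums over increasing scales, the first inclusion in Lemma 2, and the exchange of coordinate derivatives for invariant vector fields. Our atom condition is a variant of their weak cancellation. Pulling derivatives out of dyadic pieces is also used systematically in [St]. Placing an operator between two square functions, and iterating maximal functions along one-parameter subgroups, are classical devices.

Both earlier proofs quote the Fourier characterization from [NRS]. We prove it in Section 6, so no result about flag kernels is assumed.

## 2. Bumps and atoms

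A *scale* is a tuple $t=(t_1\le\dots\le t_n)$ of integer powers of $2$. Sums over $r,s,t$ run over scales, and $s\vee t$ is the componentwise maximum. For arbitrary $s,t\in(0,\infty)^n$ let
$$\omega(s,t)=\min_k\min(s_k/t_k,\;t_k/s_k).$$
A minimum is at most the geometric mean, so summing $n$ geometric series gives
$$\sup_{s\in(0,\infty)^n}\sum_t\omega(s,t)^\varepsilon<\infty\qquad(\varepsilon>0).\tag{2}$$

For $\phi\in\mathcal S$ write $\phi\in\mathcal B_t$ if
$$\|x^\alpha\partial^\beta\phi\|_1\le C_{\alpha\beta}\,t^{\alpha-\beta}\quad\text{for all }\alpha,\beta.$$
Equivalently, $t^{\mathbf 1}\,\phi\circ\delta_t$ lies in a bounded subset of $\mathcal S$.

We use $\mathcal B_t$ like the symbol $O(1)$: **constants never depend on scales.** An inclusion between such classes means that the constants of the output are controlled by those of the inputs, uniformly in the scales. For example, since $t$ is increasing,
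$$\partial_j\mathcal B_t\subset t_{\bar j}^{-d_j}\mathcal B_t,\qquad P\mathcal B_t\subset t_{\bar j}^{\,d}\,\mathcal B_t,\tag{3}$$
whenever $P$ is a fixed polynomial in $x_1,\dots,x_j$, homogeneous of degree $d$.

Define
$$\mathcal C_t^k=\sum_{j:\ \bar j\ge k}t_{\bar j}^{\,d_j-1}\,\partial_j\mathcal B_t .$$
By (3),
$$\mathcal C_t^k\subset t_k^{-1}\mathcal B_t.\tag{4}$$
A *$t$-atom* is a function that lies in $t_k\mathcal C_t^k$ for every $k$. In particular it lies in $\mathcal B_t$.

### Changing vector fields and coordinates

A *frame* is a system of vector fields $Z_j=\sum_{q\ge j}P_{jq}\partial_q$, $1\le j\le N$. We require that $P_{jj}=1$ and that $P_{jq}$ be a polynomial in $x_1,\dots,x_{q-1}$, homogeneous of degree $d_q-d_j$. Such matrices $(P_{jq})$ form a group, the inverse being a finite Neumann series. Hence any two frames are related by a matrix $Q$ of the same kind:
$$Z_jf=\sum_{q\ge j}Q_{jq}Z_q'f=\sum_{q\ge j}Z'_q(Q_{jq}f).\tag{5}$$
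The second equality holds because $Z'_q$ annihilates $x_1,\dots,x_{q-1}$.

By (1), the invariant fields $X_jf(x)=\partial_{y_j}f(xy)|_{y=0}$ and $Y_jf(x)=\partial_{y_j}f(yx)|_{y=0}$ form frames. They satisfy
$$X_j(\phi*\psi)=\phi*X_j\psi,\qquad Y_j(\phi*\psi)=(Y_j\phi)*\psi.\tag{6}$$

Call $F:\mathbb R^N\to\mathbb R^N$ *triangular* if each $F(x)_j-x_j$ is a polynomial in $x_1,\dots,x_{j-1}$, homogeneous of degree $d_j$. Such a map has Jacobian $1$ and a triangular inverse.

**Lemma 1.**

(i) *For any frame, $Z_j\mathcal B_t\subset t_{\bar j}^{-d_j}\mathcal B_t$. Replacing $\partial_j$ by $Z_j$ in the definition of $\mathcal C_t^k$ gives the same class.*

(ii) *Composition with a fixed triangular map preserves $\mathcal B_t$ and $\mathcal C^k_t$, and hence $t$-atoms.*

*Proof.* (i) By (5) and (3), any two frames satisfy
$$Z_j\mathcal B_t\subset\sum_{q\ge j}t_{\bar q}^{\,d_q-d_j}Z_q'\mathcal B_t.$$
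Taking $Z'=\partial$ gives the first claim. For the second, multiply by $t_{\bar j}^{d_j-1}$ and use $t_{\bar j}^{d_j-1}\le t_{\bar q}^{d_j-1}$.

(ii) Since $t$ is increasing, the polynomial maps $\delta_t^{-1}F^{\pm1}\delta_t$ have coefficients bounded uniformly in $t$. Composition with them therefore takes bounded subsets of $\mathcal S$ to bounded subsets, uniformly in $t$. This proves the claim for $\mathcal B_t$. By the chain rule, $(\partial_j\phi)\circ F=Z_j(\phi\circ F)$ for the frame with coefficients $P_{jq}=(\partial_j(F^{-1})_q)\circ F$. Now apply (i). ∎

### The key lemma

**Lemma 2.** *For all scales $s,t$ and every $k$,*
$$\mathcal B_s*\mathcal B_t\subset\mathcal B_{s\vee t},\qquad \mathcal C_s^k*\mathcal B_t\subset\mathcal C^k_{s\vee t},\qquad \mathcal B_s*\mathcal C_t^k\subset\mathcal C^k_{s\vee t}.$$

*Proof.* Put $r=s\vee t$. Let $\mathcal D$ denote sums of a bounded number of functions $\phi*\psi$ with $\phi\in\mathcal B_s$ and $\psi\in\mathcal B_t$. These are bounded in $L^1$. We show that $\mathcal D$ obeys the rules (3) at scale $r$.

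Let $P(x_1,\dots,x_j)$ be homogeneous of degree $d$. By (1), $P(xy)$ is a finite sum $\sum P'(x)P''(y)$, where $P',P''$ are homogeneous polynomials in the first $j$ coordinates whose degrees add up to $d$. Thus $P\cdot(\phi*\psi)=\sum(P'\phi)*(P''\psi)$, and so $P\mathcal D\subset r_{\bar j}^{\,d}\mathcal D$.

Next take the frame with $Z_q=Y_q$ if $r_{\bar q}=s_{\bar q}$, and $Z_q=X_q$ otherwise. There are at most $2^N$ such frames. By (6) and Lemma 1, $Z_q\mathcal D\subset r_{\bar q}^{-d_q}\mathcal D$. Hence (5) gives
$$\partial_j\mathcal D\subset\sum_{q\ge j}Z_q(Q_{jq}\mathcal D)\subset\sum_{q\ge j}r_{\bar q}^{-d_j}\mathcal D\subset r_{\bar j}^{-d_j}\mathcal D.$$
Iterating the two rules yields $x^\alpha\partial^\beta(\phi*\psi)\in r^{\alpha-\beta}\mathcal D$. Taking $L^1$ norms proves the first inclusion.

For the second inclusion, use the frame $Y$ to describe both $\mathcal C_s^k$ and $\mathcal C_r^k$. Then
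$$s_{\bar j}^{\,d_j-1}(Y_j\phi)*\psi=s_{\bar j}^{\,d_j-1}\,Y_j(\phi*\psi)\in r_{\bar j}^{\,d_j-1}\,Y_j\mathcal B_r .$$
The third inclusion follows in the same way with $X$. ∎

Let $\Psi$ be a convolution of one, two or three atoms. Let $\sigma$ and $\tau$ be the componentwise minimum and maximum of their scales. For each $k$, use the cancellation of the factor whose $k$-th scale is smallest, and regard the other factors only as bumps. Lemma 2 gives
$$\boxed{\ \Psi\in\mathcal B_\tau\quad\text{and}\quad\Psi\in\sigma_k\,\mathcal C_\tau^k\ \text{ for every }k.\ }\tag{7}$$
Both parts of the theorem will follow from (7).

## 3. Flag kernels are sums of atoms

A *flag multiplier* is a bounded function $m$ that is smooth where $|\xi|_n\ne0$ and there satisfies
$$|\partial^\alpha m(\xi)|\le C_\alpha\,\rho(\xi)^{-\alpha}.$$

**Proposition 3** ([NRS, Theorem 2.3.9]; proved in Section 6). *$K$ is a flag kernel if and only if $\widehat K$ is a flag multiplier.*

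Refining the flag can only decrease $\rho_{\bar j}(\xi)$ for each coordinate $j$. Therefore **a flag kernel is also a flag kernel for every finer flag.**

Fix a smooth $\theta\ge0$, supported in $[\frac12,2]$ and equal to $1$ near $1$, such that $\sum_{a\in2^{\mathbb Z}}\theta(au)^2=1$ for $u>0$. Let $\theta_0=1$ on $[0,1]$ and $\theta_0=\theta$ on $[1,\infty)$. Then
$$\theta_0(u)^2+\theta(u/2)^2=\theta_0(u/2)^2\qquad(u\ge0).\tag{8}$$
For a scale $t$, set $t_{n+1}=\infty$ and
$$\eta_t=\prod_{k=1}^n\eta_{t,k},\qquad 
\eta_{t,k}(\xi)=\begin{cases}\theta(t_k|\xi|_k)&\text{if }t_k<t_{k+1},\\ \theta_0(t_k|\xi|_k)&\text{if }t_k=t_{k+1}.\end{cases}$$
For fixed $t_{k+1}$ and $|\xi|_n\neq0$, telescoping (8) gives
$$\sum_{t_k\le t_{k+1}}\eta_{t,k}(\xi)^2=1.\tag{9}$$
Summing over $t_1$, then $t_2$, and so on, we get $\sum_t\eta_t^2=1$ almost everywhere.

**Lemma 4.** *If $m$ is a flag multiplier, then $(m\eta_t)^\vee$ and $(m\eta_t^2)^\vee$ are $t$-atoms. In particular, $m^\vee=\sum_t\phi_t$ in $\mathcal S'$, with $t$-atoms $\phi_t=(m\eta_t^2)^\vee$.*

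*Proof.* Let $\phi$ be either function and put $g=\widehat\phi\circ\delta_t^{-1}$. Given $k$, let $l\ge k$ be the last index with $t_l=t_k$. On the support of $\eta_t$ we have
$$\rho_k(\xi)\ge|\xi|_l\ge 1/(2t_k).$$
This holds for every $k$, so $|\partial^\alpha m|\lesssim t^\alpha$ there. Also, $\eta_t\circ\delta_t^{-1}$ is one of finitely many fixed test functions. Hence $g$ is bounded in $C_c^\infty$.

With $k,l$ as above, $g(\zeta)$ vanishes for $|\zeta|_l<\frac12$. Therefore
$$g=\sum_{j\in I_l}\zeta_jg_j,\qquad g_j=\frac{\zeta_j\,g}{\sum_{q\in I_l}\zeta_q^2},$$
and the $g_j$ are also bounded in $C_c^\infty$. Inverting the Fourier transform gives $\phi\in\sum_{j\in I_l}t_l^{d_j}\partial_j\mathcal B_t\subset t_k\mathcal C_t^k$. Finally, $\sum_t m\eta_t^2=m$ in $\mathcal S'$ by dominated convergence. ∎

Write $(f,g)=\int f\bar g$. For $f,g\in\mathcal S$, the number $(f*K,g)$ is the value of $K$ on the Schwartz function $y\mapsto\int f(xy^{-1})\overline{g(x)}\,dx$. A series of kernels that converges in $\mathcal S'$ may therefore be summed inside this pairing.

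## 4. Proof of $L^p$ boundedness

By refinement we may use the finest flag. Thus $n=N$, $\bar j=j$ and $|\xi|_j=|\xi_j|^{1/d_j}$.

We need two classical inequalities for sequences $(f_\mu)$ of functions on $\mathbb R$, valid for $1<p<\infty$; see [FS] and [Gr, §§5.6, 6.1].

- **Fefferman–Stein.** The Hardy–Littlewood maximal operator $M$ satisfies $\|(Mf_\mu)\|_{L^p(\ell^2)}\lesssim\|(f_\mu)\|_{L^p(\ell^2)}$.
- **Littlewood–Paley.** Let $\widehat h\in C_c^\infty(\mathbb R\setminus\{0\})$, $b>1$, and $h_a(u)=b^{-a}h(b^{-a}u)$ for $a\in\mathbb Z$. Then $\|(h_a*f_\mu)_{a,\mu}\|_{L^p(\ell^2)}\lesssim\|(f_\mu)\|_{L^p(\ell^2)}$.

The second is usually stated for $b=2$. Its standard derivation from Mikhlin's theorem by random signs applies to every $b>1$.

**Step 1: one-parameter subgroups.** Let $\gamma_j(u)=\exp(uX_j)$. Solve $\dot\gamma_j=X_j(\gamma_j)$ one coordinate at a time. The $q$-th coordinate is $0$ for $q<j$ and is $u$ for $q=j$. For $q>j$ it is a polynomial in $u$, homogeneous of degree $d_q$ when $u$ has degree $d_j$. By (1), the product of $\gamma_1(u_1),\dots,\gamma_N(u_N)$, taken in any fixed order, is therefore a triangular function of $(u_1,\dots,u_N)$.

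For $h\in L^1(\mathbb R)$ define
$$A_j[h]f(x)=\int f(x\gamma_j(-u))h(u)\,du,\qquad M_jf(x)=\sup_{a>0}\frac1{2a}\int_{-a}^a|f(x\gamma_j(u))|\,du.$$
An ordering with $\gamma_j$ last gives measure-preserving coordinates on $G$. In these coordinates $A_j[h]$ is ordinary convolution in $u_j$, and $M_j$ is the ordinary maximal operator in $u_j$. By Fubini's theorem, Plancherel's identity and the two inequalities above apply to these operators on $G$.

With the triangular map $\Theta(u)=\gamma_N(u_N)\cdots\gamma_1(u_1)$ we have
$$A_1[h_1]\cdots A_N[h_N]f=f*\big((h_1\otimes\dots\otimes h_N)\circ\Theta^{-1}\big).\tag{10}$$
The same formula holds with both orders reversed.

**Step 2: a maximal bound.** Put $\mathcal M=M_1\cdots M_N$. It is bounded on $L^p(G;\ell^2)$. If $\phi\in\mathcal B_t$, then $\phi\circ\Theta\in\mathcal B_t$ by Lemma 1, so
$$|\phi(\Theta(u))|\lesssim\prod_j t_j^{-d_j}\big(1+t_j^{-d_j}|u_j|\big)^{-2}.$$
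Convolution on $\mathbb R$ with each factor is dominated by a constant times $M$. Hence (10) gives
$$|f*\phi|\lesssim\mathcal Mf\qquad(\phi\in\mathcal B_t).\tag{11}$$

**Step 3: the square function.** Regard $\eta_{t,j}$ as a function of one variable and put
$$E_{t,j}=A_j[\eta_{t,j}^\vee],\qquad \Delta_t=E_{t,1}E_{t,2}\cdots E_{t,N}.$$
Each $E_{t,j}$ is self-adjoint, so $\Delta_t^*$ is the product in the reverse order. By (10), the kernels of $\Delta_t$ and $\Delta_t^*$ are compositions of $\eta_t^\vee$ with fixed triangular maps. Both are $t$-atoms, by Lemma 4 with $m=1$ and Lemma 1.

We claim that
$$\sum_t\|\Delta_tf\|_2^2=\|f\|_2^2,\qquad \|(\Delta_tf)_t\|_{L^p(\ell^2)}\lesssim\|f\|_p.\tag{12}$$
The function $E_{t,2}\cdots E_{t,N}f$ does not depend on $t_1$. For the identity, sum over $t_1\le t_2$. By (9) and Plancherel's identity, this removes $E_{t,1}$.

For the inequality, apply Littlewood–Paley with $b=2^{d_1}$ to the terms with $t_1<t_2$. For the terms with $t_1=t_2$, use $|E_{t,1}F|\lesssim M_1F$ and Fefferman–Stein. In both cases the sequence is indexed by $\mu=(t_2,\dots,t_N)$. This again removes $E_{t,1}$ and the index $t_1$.

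Repeating with $t_2,\dots,t_N$ proves (12). By polarization, $\sum_t\Delta_t^*\Delta_t=\mathrm{Id}$ weakly on $L^2$.

**Step 4: conclusion.** Write $K=\sum_t\phi_t$ as in Lemma 4, and put $T_tf=f*\phi_t$. The kernel of $\Delta_sT_t\Delta_r^*$ is a convolution of three atoms, with scales $r,t,s$. By (7) and (4), it lies in $(\sigma_k/\tau_k)\mathcal B_\tau$ for every $k$. Moreover, $\min_k\sigma_k/\tau_k$ is at most each of $\omega(r,t)$ and $\omega(t,s)$. So (11) gives
$$|\Delta_sT_t\Delta_r^*F|\lesssim\omega(r,t)^{1/2}\,\omega(t,s)^{1/2}\,\mathcal MF.$$

By (2), the matrix $a_{rs}=\sum_t\omega(r,t)^{1/2}\omega(t,s)^{1/2}$ has bounded row and column sums. For $f,g\in\mathcal S$, the Cauchy–Schwarz and Hölder inequalities and (12) now give
$$\begin{aligned}
|(T_Kf,g)|&\le\sum_{r,s,t}|(\Delta_sT_t\Delta_r^*\Delta_rf,\ \Delta_sg)|
\lesssim\int\sum_{r,s}a_{rs}\,(\mathcal M\Delta_rf)\,|\Delta_sg|\\
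&\lesssim\|(\mathcal M\Delta_rf)_r\|_{L^p(\ell^2)}\,\|(\Delta_sg)_s\|_{L^{p'}(\ell^2)}
\lesssim\|f\|_p\|g\|_{p'}.
\end{aligned}$$
This proves part 1. The bound depends only on $G$, $p$ and the multiplier constants of $\widehat K$. ∎

## 5. Proof of the composition theorem

We return to an arbitrary flag and read (7) on the Fourier side.

**Lemma 5.** *Let $|\xi|_n\neq0$ and $\rho=\rho(\xi)$. For all $\alpha$ and $k$,*
$$\rho^\alpha|\partial^\alpha\widehat\phi(\xi)|\lesssim
\begin{cases}(t_k\rho_k)^{-1}&\text{if }\phi\in\mathcal B_t,\\ \rho_k&\text{if }\phi\in\mathcal C_t^k.\end{cases}$$

*Proof.* Let $\lambda=\max_lt_l|\xi|_l$. Since $t$ is increasing, $t_l\rho_l\le\lambda$ for every $l$. If $\phi\in\mathcal B_t$, then $|\partial^\alpha\widehat\phi(\xi)|\lesssim t^\alpha(1+\lambda)^{-J}$ for every $J$. As $\rho^\alpha t^\alpha$ is at most a power of $\lambda$, it follows that
$$\rho^\alpha|\partial^\alpha\widehat\phi(\xi)|\lesssim(1+\lambda)^{-J}\quad\text{for every }J.$$
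This proves the first bound.

The Fourier transform of an element of $\mathcal C_t^k$ is a sum of such transforms, multiplied by $i\,t_{\bar j}^{d_j-1}\xi_j$ with $\bar j\ge k$. For every $\beta$,
$$\rho^\beta\,|\partial^\beta(t_{\bar j}^{d_j-1}\xi_j)|\le t_{\bar j}^{d_j-1}\rho_{\bar j}^{\,d_j}\le\lambda^{d_j-1}\rho_k.$$
Leibniz's rule gives the second bound. ∎

By refinement, we may assume that $K_1$ and $K_2$ belong to the same flag. Write $K_1=\sum_s\phi_s$ and $K_2=\sum_t\psi_t$ as in Lemma 4. Put $1/\rho=(1/\rho_k)_k$. By (7) and Lemma 5,
$$\begin{aligned}
\rho^\alpha\,|\partial^\alpha\widehat{\phi_s*\psi_t}(\xi)|
&\lesssim\min_k\min\Big(s_k\rho_k,\ t_k\rho_k,\ \frac1{s_k\rho_k},\ \frac1{t_k\rho_k}\Big)\\
&\le\omega(s,1/\rho)^{1/2}\,\omega(t,1/\rho)^{1/2}.
\end{aligned}$$
By (2), the sum of the right side over $s,t$ is bounded independently of $\xi$. It converges locally uniformly where $|\xi|_n\ne0$. Thus $\sum_{s,t}\widehat{\phi_s*\psi_t}$ is a flag multiplier. By dominated convergence and Proposition 3,
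$$K=\sum_{s,t}\phi_s*\psi_t$$
converges absolutely on each Schwartz function and is a flag kernel.

It remains to identify $T_K$. Applied to a single atom, Lemma 5 gives $\rho^\alpha|\partial^\alpha\widehat{\phi_s}|\lesssim\omega(s,1/\rho)$. So the finite partial sums of $\sum_s\phi_s$ have uniform multiplier constants. By part 1, their operators are uniformly bounded on $L^2$. They therefore converge weakly to $T_{K_1}$ on $L^2$, since they do so when paired with Schwartz functions. As $T_{K_2}$ is bounded on $L^2$, for $f,g\in\mathcal S$ we get
$$(T_{K_2}T_{K_1}f,g)=\sum_s(T_{K_2}(f*\phi_s),g)=\sum_s\sum_t(f*\phi_s*\psi_t,g)=(T_Kf,g).$$
By part 1 and density, the identity holds on every $L^p$ with $1<p<\infty$. This proves part 2. ∎

## 6. Proof of Proposition 3

This section does not involve the group law.

### From multipliers to kernels

Let $m$ be a flag multiplier, and write $K=m^\vee=\sum_t\phi_t$ by Lemma 4. Since $\nu_k(x)/t_k\le\max_l|x|_l/t_l$ and $\phi_t\in\mathcal B_t$, for every $J$ we have
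$$|\partial^\alpha\phi_t(x)|\lesssim\prod_kt_k^{-a_k}\big(1+\nu_k(x)/t_k\big)^{-J},\qquad a_k=\sum_{j\in I_k}d_j(1+\alpha_j).$$
Take $J>\max_k a_k$ and sum each $t_k$ independently over $2^{\mathbb Z}$. The sum converges locally uniformly for $\mathbf x_1\neq0$ and is $O(\prod_k\nu_k(x)^{-a_k})$. This is (a).

For (b), note that
$$\widehat{K^\#}(\xi')=c\int m(\xi',\xi'')\,\widehat{\psi_R}(-\xi'')\,d\xi''.$$
Deleting blocks can only decrease the remaining $\rho_k$. So for almost every $\xi''$, the function $m(\cdot,\xi'')$ is a flag multiplier for the blocks in $L$, with the same constants. Since $\|\widehat{\psi_R}\|_1=\|\widehat\psi\|_1$, the function $\widehat{K^\#}$ is a flag multiplier with constants $O(\|\widehat\psi\|_1)$. By the preceding paragraph, $K^\#$ satisfies (a) uniformly. For $L=\emptyset$, the formula bounds $K^\#$ directly.

### From kernels to multipliers

Let $K$ be a flag kernel. For $S\in2^{\mathbb Z}$ put $\chi^S(x)=\prod_k\theta_0(|x|_k/S)^2$. Then $K\chi^S\to K$ in $\mathcal S'$ as $S\to\infty$. By the Arzelà–Ascoli theorem and dominated convergence, it suffices to prove the multiplier bounds for $\widehat{K\chi^S}$ uniformly in $S$.

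Fix $\xi$ with $|\xi|_n\ne0$. Let $t_k$ be the largest power of $2$ not exceeding $\min(S,1/\rho_k(\xi))$. Then $t$ is a scale. For scales $s$ with $t_k\le s_k\le S$ for all $k$, put $s_0=0$ and
$$\chi_s=\prod_k\chi_{s,k},\qquad 
\chi_{s,k}(x)=\begin{cases}\theta_0(|x|_k/s_k)^2&\text{if }s_k=\max(s_{k-1},t_k),\\ \theta(|x|_k/s_k)^2&\text{if }s_k>\max(s_{k-1},t_k).\end{cases}$$
Summing over $s_n$, then $s_{n-1}$, and so on, (8) gives $\sum_s\chi_s=\chi^S$. We shall show that for every $J$,
$$|\partial^\alpha\widehat{K\chi_s}(\xi)|\lesssim s^\alpha\,\omega(s,t)^J.\tag{13}$$
Since $s_k\le t_k/\omega(s,t)$ and $t^\alpha\le\rho(\xi)^{-\alpha}$, summing (13) by (2), with $J$ large, gives the required bound.

The derivative in (13) is $s^\alpha$ times the value of $K$ on a test function
$$\prod_k g_k(s_k^{-1}\cdot\mathbf x_k)\,e^{-i\langle\mathbf x_k,\boldsymbol\xi_k\rangle}.$$
Here each $g_k$ is a monomial times the rescaled cutoff, so it belongs to a finite subset of $C_c^\infty$ depending only on $\alpha$.

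Let $L=\{k:s_k>t_k\}$. For $k\notin L$ we have $s_k|\xi|_k\le1$. Thus the $k$-th factor, including its exponential, is a dilate of a function in a bounded subset of $C_c^\infty$. Integrate out these blocks using (b), obtaining $K^\#$. If $L=\emptyset$, then $s=t$ and (13) follows.

Otherwise it remains to estimate $\widehat H(\xi')$, where
$$H(x')=K^\#(x')\prod_{k\in L}g_k(s_k^{-1}\cdot\mathbf x_k).$$
For $k\in L$, let $l\le k$ be the first index with $s_l=s_k$. Then $s_l>s_{l-1}$ and $s_l>t_k\ge t_l$. Hence $l\in L$, and $|x|_l\ge s_k/2$ on the support of the cutoffs. In particular, the first block of $x'$ is nonzero there. Condition (a) for $K^\#$ now shows that $H\in\mathcal B_{s'}$, where $s'=(s_k)_{k\in L}$. Consequently
$$|\widehat H(\xi')|\lesssim\Big(1+\max_{l\in L}s_l|\xi|_l\Big)^{-J}.$$

Finally, choose $k\in L$ with $t_k/s_k=\omega(s,t)$, and choose $l\ge k$ with $|\xi|_l=\rho_k(\xi)$. Then $\rho_l=\rho_k$, so $t_l=t_k<s_k\le s_l$ and $l\in L$. Also $t_k<S$, so the definition of $t_k$ gives $\rho_k>1/(2t_k)$. Therefore
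$$s_l|\xi|_l\ge s_k\rho_k>\frac1{2\,\omega(s,t)}.$$
This proves (13) and the proposition. ∎

## References

[C] M. Christ, *The strong maximal function on a nilpotent group*, Trans. Amer. Math. Soc. 331 (1992), 1–13.

[FS] C. Fefferman and E. M. Stein, *Some maximal inequalities*, Amer. J. Math. 93 (1971), 107–115.

[G1] P. Głowacki, *The Melin calculus for general homogeneous groups*, Ark. Mat. 45 (2007), 31–48.

[G2] P. Głowacki, *Composition and $L^2$-boundedness of flag kernels*, Colloq. Math. 118 (2010), 581–585, and its subsequent correction; arXiv:1009.3343.

[G3] P. Głowacki, *$L^p$-boundedness of flag kernels on homogeneous groups via symbolic calculus*, J. Lie Theory 23 (2013), 953–977; earlier version arXiv:1006.2532.

[Gr] L. Grafakos, *Classical Fourier Analysis*, 3rd ed., Springer, 2014.

[HLW] Y. Han, C.-C. Lin and X. Wu, *Boundedness of singular integrals with flag kernels on weighted flag Hardy spaces*, Pacific J. Math. 302 (2019), no. 2.

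[MRS] D. Müller, F. Ricci and E. M. Stein, *Marcinkiewicz multipliers and multi-parameter structure on Heisenberg (-type) groups, I*, Invent. Math. 119 (1995), 199–233.

[NRS] A. Nagel, F. Ricci and E. M. Stein, *Singular integrals with flag kernels and analysis on quadratic CR manifolds*, J. Funct. Anal. 181 (2001), 29–118.

[NRSW] A. Nagel, F. Ricci, E. M. Stein and S. Wainger, *Singular integrals with flag kernels on homogeneous groups, I*, Rev. Mat. Iberoam. 28 (2012), 631–722. Numbering follows arXiv:1108.0177.

[Sk] A. Stokolosa, *Tame algebra estimates for product and flag kernels on graded Lie groups*, arXiv:2410.11346.

[St] B. Street, *Multi-parameter Singular Integrals*, Ann. of Math. Stud. 189, Princeton University Press, 2014.
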